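\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Trec}{T_{\mathrm{rec}}}

\begin{document}
\title{\bf\Large Tight cycles minus one edge in the $\ell_2$-norm:\\ a short proof by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ell\ge5$ be an integer not divisible by $3$, and let $C_\ell^{3-}$ be the $3$-uniform tight $\ell$-cycle with one edge deleted. Bodn\'ar--Deng--Hou--Liu--Zhao proved, by flag algebra computations, that the sum of squared codegrees of an $n$-vertex $C_\ell^{3-}$-free $3$-graph is at most $(1/26+o(1))n^4$, and that all near-extremal examples are close to an iterated blowup of an edge. We prove both statements by double counting, without a computer or a removal lemma. The same count gives the Tur\'an density of $C_\ell^{3-}$ and its analogue in the $\ell_3$-norm.
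\end{abstract}

\section{Introduction}\label{SEC:Introduction}

An \textbf{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a vertex set $V(\cH)$. We write $v(\cH)$ for the number of vertices and $|\cH|$ for the number of edges. In a $3$-graph $\cH$, a pair $ab$ of vertices has \textbf{neighborhood} $N(ab)\coloneqq\{c\colon abc\in\cH\}$ and \textbf{codegree} $d(ab)\coloneqq|N(ab)|$. For $p\ge1$, the \textbf{$\ell_p$-norm} of $\cH$ is
\begin{align*}
    \norm{\cH}_p\coloneqq\sum_{e\in\binom{V(\cH)}{2}}d(e)^p .
\end{align*}
We call $\cH$ \textbf{$F$-free} if it has no subgraph isomorphic to $F$. Let $\mathrm{ex}_{\ell_p}(n,F)$ be the largest $\ell_p$-norm of an $F$-free $3$-graph with $n$ vertices. The \textbf{$\ell_p$-norm Tur\'an density} of $F$ is
\begin{align*}
    \pi_{\ell_p}(F)\coloneqq\lim_{n\to\infty}\frac{\mathrm{ex}_{\ell_p}(n,F)}{n^{p+2}} .
\end{align*}
The usual Tur\'an density is $\pi(F)=2\pi_{\ell_1}(F)$. The systematic study of the case $p=2$ goes back to Balogh--Clemen--Lidick\'y~\cite{BCL22a,BCL22b}.

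For $\ell\ge4$, the \textbf{tight $\ell$-cycle minus one edge} $C_\ell^{3-}$ has vertex set $[\ell]$, and its edges are the triples of consecutive terms of the sequence $1,2,\dots,\ell,1$. If $3$ divides $\ell$, then $C_\ell^{3-}$ is $3$-partite, so its Tur\'an density vanishes~\cite{Erd64}. For the other lengths, Balogh--Luo~\cite{BL24} showed that $\pi(C_\ell^{3-})=1/4$ once $\ell$ is large. Lidick\'y--Mattes--Pfender~\cite{LMP24} and Bodn\'ar--Le\'on--Liu--Pikhurko~\cite{BLLP24} extended this to all such $\ell\ge5$ using Razborov's flag algebras~\cite{Raz07}.

The lower bound comes from the following construction (see~\cite{MPS11}). A \textbf{$\Trec$-construction} on at most two vertices has no edges. On a larger set, it is formed by splitting the vertices into three non-empty parts, taking all triples that meet every part, and placing a $\Trec$-construction inside each part. Subgraphs of these $3$-graphs are \textbf{$\Trec$-subconstructions}.

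Balogh--Clemen--Lidick\'y~\cite[Conjecture~3.5]{BCL22a} conjectured that this construction is asymptotically optimal for $C_5^{3-}$ in the $\ell_2$-norm as well. Bodn\'ar--Deng--Hou--Liu--Zhao settled the conjecture with the following theorem, and our purpose is to give it a short proof.

\begin{theorem}[{\cite[Theorem~1.1]{BDHLZ25}}]\label{THM:Main}
For each integer $\ell\ge5$ with $\ell\not\equiv0\pmod3$, the following hold.
\begin{enumerate}[label=(\roman*)]
    \item\label{THM:Main-a} $\pi_{\ell_2}(C_\ell^{3-})=1/26$.
    \item\label{THM:Main-b} Given $\varepsilon>0$, one can find $\delta>0$ and $n_0$ such that every $C_\ell^{3-}$-free $3$-graph $\cH$ with $n\ge n_0$ vertices and $\norm{\cH}_2\ge(1/26-\delta)n^4$ can be turned into a $\Trec$-subconstruction by deleting at most $\varepsilon n^3$ edges.
\end{enumerate}
\end{theorem}

The proof in~\cite{BDHLZ25} rests on three computer-generated flag algebra certificates, one of them with $16181$ constraints. It also uses the hypergraph removal lemma and the computer-assisted result $\pi(C_5^{3-})=1/4$. Very recently, Dvo\v{r}\'ak--Lidick\'y--Pfender--Volec~\cite[Theorem~5]{DLPV26} obtained a stronger density theorem, which implies part~\ref{THM:Main-a}. Their proof also needs flag algebra certificates, and it does not treat stability.

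The only result we quote is a theorem of Erd\H{o}s from 1964 (Theorem~\ref{THM:Erdos}). Call $b$ an apex of the triple $(a,b,c)$ if $ab$ and $bc$ have many common neighbors. For a pair $(a,b)$, let $m$ count the vertices $c$ for which $b$ is an apex of $(a,b,c)$. Let $u$ count those for which $abc$ is an edge or has $a$ or $b$ as an apex. The argument has three steps.
\begin{enumerate}[label=(\roman*)]
    \item Two apexes in a triple give a $C_5^{3-}$, and an apex in an edge gives a $C_4^{3-}$. So both situations are rare (Lemma~\ref{LEMMA:ambiguous}).
    \item Consequently, three natural sets of $4$-tuples are almost disjoint, which gives $\sum(u^2+um+m^2)\le(1+o(1))n^4$ (Proposition~\ref{PROP:count}).
    \item On average, $m$ is at least the codegree $d$, and $u$ is at least $3d$ (Proposition~\ref{PROP:average}). Hence $(9+3+1)\sum d^2\le(1+o(1))n^4$, where the sum is over ordered pairs.
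\end{enumerate}
Stability is then read off from the slack in the last step.

Some ingredients come from earlier work. The passage from $C_\ell^{3-}$ to $C_5^{3-}$ by a homomorphism appears in~\cite{BL24}. For stability, we obtain a partition from the three neighborhoods of one edge, as in~\cite{LMP24}, and then recurse into the parts, as in~\cite{BLLP24,BDHLZ25}. Step~(ii) is akin to the use of tournaments in~\cite{BL24} and of digraphs without $2$-cycles in~\cite{PSS24,Ma24}. Step~(iii) is akin to a lemma of Graham (see~\cite[Lemma~10]{DLPV26}), whose proof compares the edges of a graph with the pairs joined by a path of length two.

Section~\ref{SEC:Prelim} fixes notation, and Section~\ref{SEC:Count} carries out the counting. The two parts of Theorem~\ref{THM:Main} are proved in Sections~\ref{SEC:Density} and~\ref{SEC:Stability}. Section~\ref{SEC:Remark} records further consequences of the method.

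\section{Preliminaries}\label{SEC:Prelim}

From now on, $\ell\ge5$ is a fixed integer not divisible by $3$, and asymptotic notation refers to $n\to\infty$. Let $\cH$ be a $3$-graph on an $n$-element set $V$, and let $\cH[W]$ denote the subgraph induced by $W\subseteq V$. Tuples of vertices may have repeated entries, and $N(aa)=\emptyset$. The symbol $\sum_{a,b}$ denotes a sum over all $(a,b)\in V^2$, while $\sum_{abc}$ denotes a sum over the \textbf{ordered edges}, that is, over all $(a,b,c)$ with $abc\in\cH$. Thus, for every function $g$,
\begin{align}\label{equ:sums}
    \sum_{a,b}d(ab)\,g(a,b)=\sum_{abc}g(a,b),
    \qquad\text{and}\qquad
    \sum_{abc}d(bc)=\sum_{a,b}d(ab)^2=2\norm{\cH}_2 .
\end{align}

A \textbf{homomorphism} between $3$-graphs is a map of the vertices that takes edges to edges. A \textbf{tight walk} is a sequence of vertices in which any three consecutive terms form an edge. So a homomorphism from $C_\ell^{3-}$ is the same thing as a tight walk $v_1v_2\dots v_\ell v_1$. Let $K_4^{3-}\coloneqq\{123,124,134\}$, which is isomorphic to $C_4^{3-}$.

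\begin{theorem}[Erd\H{o}s~\cite{Erd64}]\label{THM:Erdos}
Fix integers $r\ge2$ and $t\ge1$. An $n$-vertex $r$-graph that contains no complete $r$-partite $r$-graph with parts of size $t$ has $o(n^r)$ edges.
\end{theorem}

We need it only through the following standard consequence.

\begin{lemma}\label{LEMMA:few}
There is a positive function $\eta=\eta(n)=o(1)$ such that, for $F\in\{K_4^{3-},C_5^{3-}\}$ and every $n$-vertex $C_\ell^{3-}$-free $3$-graph $\cH$, there are at most $\eta^3n^{v(F)}$ homomorphisms from $F$ to $\cH$.
\end{lemma}

\begin{proof}
The sequences $123451$ and $13243541$ are tight walks in $C_5^{3-}$, and a tight walk can be lengthened by repeating its first three terms. So $C_\ell^{3-}$ has a homomorphism to $C_5^{3-}$. In turn, the walk $213412$ is a homomorphism from $C_5^{3-}$ to $K_4^{3-}$. In both cases, then, there is a homomorphism $\psi$ from $C_\ell^{3-}$ to $F$.

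Put $r\coloneqq v(F)$, and regard the homomorphisms from $F$ to $\cH$ as the edges of an $r$-partite $r$-graph on $r$ disjoint copies of $V$. If it had a complete $r$-partite subgraph with parts of size $\ell$, we could embed $C_\ell^{3-}$ in $\cH$ by sending each vertex $i$ in turn to an unused vertex of the part indexed by $\psi(i)$. Hence it has $o(n^r)$ edges, by Theorem~\ref{THM:Erdos}.
\end{proof}

\section{Double-counting results}\label{SEC:Count}

In this section, $\cH$ is a $C_\ell^{3-}$-free $3$-graph on an $n$-element set $V$, and $\eta$ is given by Lemma~\ref{LEMMA:few}. All error terms are uniform in $\cH$.

We call $b$ an \textbf{apex} of the triple $(a,b,c)$, and of each of its permutations, if
\begin{align*}
    |N(ab)\cap N(bc)|>\eta n .
\end{align*}
An apex necessarily differs from the other two entries. A triple is \textbf{ambiguous} if it has at least two apexes, or if it is an edge and has an apex.

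\begin{lemma}\label{LEMMA:ambiguous}
There are $o(n^3)$ ambiguous triples.
\end{lemma}

\begin{proof}
Suppose that $a$ and $b$ are both apexes of $(a,b,c)$. Every choice of $x\in N(ab)\cap N(ac)$ and $y\in N(ab)\cap N(bc)$ gives the tight walk $c\,x\,a\,b\,y\,c$, that is, a homomorphism from $C_5^{3-}$. By Lemma~\ref{LEMMA:few}, there are at most $\eta^3n^5/(\eta n)^2=\eta n^3$ such triples.

Suppose that $abc\in\cH$ and $b$ is an apex. Every $x\in N(ab)\cap N(bc)$ gives the copy $\{abc,abx,bcx\}$ of $K_4^{3-}$. So there are at most $\eta^3n^4/(\eta n)=\eta^2n^3$ such triples. Every ambiguous triple is a permutation of one of these two kinds.
\end{proof}

For $(a,b)\in V^2$, define
\begin{align*}
    M(a,b)&\coloneqq\{c\in V\colon\text{$b$ is an apex of $(a,b,c)$}\}, & m(a,b)&\coloneqq|M(a,b)|,\\
    U(a,b)&\coloneqq N(ab)\cup M(a,b)\cup M(b,a), & u(a,b)&\coloneqq|U(a,b)| .
\end{align*}
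Inside a sum $\sum_{a,b}$, we shorten $d(ab)$, $m(a,b)$ and $u(a,b)$ to $d$, $m$ and $u$.

As an illustration, suppose that some step of a $\Trec$-construction has large parts $V_1,V_2,V_3$, with $a\in V_1$ and $b\in V_2$. Then $M(a,b)=V_1$, $M(b,a)=V_2$ and $N(ab)=V_3$. If the parts are equal in size, then $m=d$ and $u=3d$.

\begin{proposition}\label{PROP:count}
We have $\displaystyle\sum_{a,b}\left(u^2+um+m^2\right)\le n^4+o(n^4)$.
\end{proposition}

\begin{proof}
Fix $a\in V$. Write $y\prec x$ if $y\in M(a,x)$, and $y\preceq x$ if $y\in U(a,x)$. No transitivity is assumed; we use only that
\begin{align}\label{equ:conflict}
    \text{if $x\prec y$ and $y\preceq x$, then $(a,x,y)$ is ambiguous.}
\end{align}
Indeed, the first relation says that $y$ is an apex of this triple. The second says that the triple is an edge or has $a$ or $x$ as an apex.

Now sort the triples $(x,y,z)\in V^3$ by the position of their ``first maximum'':
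\begin{align*}
    A_1&\coloneqq\{(x,y,z)\colon y\preceq x,\ z\preceq x\}, & |A_1|&=\textstyle\sum_{x}u(a,x)^2,\\
    A_2&\coloneqq\{(x,y,z)\colon x\prec y,\ z\preceq y\}, & |A_2|&=\textstyle\sum_{y}m(a,y)\,u(a,y),\\
    A_3&\coloneqq\{(x,y,z)\colon x\prec z,\ y\prec z\}, & |A_3|&=\textstyle\sum_{z}m(a,z)^2 .
\end{align*}
A member of $A_1\cap A_2$, $A_1\cap A_3$ or $A_2\cap A_3$ satisfies $x\prec y\preceq x$, $x\prec z\preceq x$ or $y\prec z\preceq y$, respectively. By~\eqref{equ:conflict}, each of these intersections has size at most $nt_a$, where $t_a$ is the number of ambiguous triples with first entry $a$. Hence $|A_1|+|A_2|+|A_3|\le n^3+3nt_a$. Summing over $a$ and applying Lemma~\ref{LEMMA:ambiguous} finishes the proof.
\end{proof}

The next proposition compares $m$ and $u$ with $d$ by means of the non-negative quantity
\begin{align*}
    D\coloneqq\sum_{abc}|M(a,b)\,\triangle\,N(bc)| .
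\end{align*}

\begin{proposition}\label{PROP:average}
We have
\begin{align*}
    \sum_{a,b}d\,(m-d)=D+o(n^4)
    \qquad\text{and}\qquad
    \sum_{a,b}d\,(u-3d)=2D+o(n^4).
\end{align*}
\end{proposition}

\begin{proof}
Changing the order of summation gives
\begin{align*}
    \sum_{abc}|N(bc)\setminus M(a,b)|
    =\sum_{a,b}\ \sum_{w\notin M(a,b)}|N(ab)\cap N(bw)|\le\eta n^4 .
\end{align*}
Together with~\eqref{equ:sums} and the identity $|X|-|Y|=|X\triangle Y|-2|Y\setminus X|$, this yields
\begin{align*}
    \sum_{a,b}d\,(m-d)=\sum_{abc}\big(|M(a,b)|-|N(bc)|\big)=D+o(n^4).
\end{align*}
If $c$ lies in two of the sets $N(ab)$, $M(a,b)$, $M(b,a)$, then $(a,b,c)$ is ambiguous. So, by Lemma~\ref{LEMMA:ambiguous}, replacing $u$ by $d+m(a,b)+m(b,a)$ changes $\sum_{a,b}d\,(u-3d)$ by $o(n^4)$. By the symmetry between $a$ and $b$, the resulting sum equals $2\sum_{a,b}d\,(m-d)$.
\end{proof}

\section{Proof of Theorem~\ref{THM:Main}~\ref{THM:Main-a}}\label{SEC:Density}

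We prove the upper bound in a form that keeps track of the slack.

\begin{lemma}\label{LEMMA:slack}
Every $n$-vertex $C_\ell^{3-}$-free $3$-graph $\cH$ satisfies
\begin{align*}
    26\norm{\cH}_2+19D+\frac34\sum_{a,b}(m-d)^2\le n^4+o(n^4).
\end{align*}
\end{lemma}

\begin{proof}
Expanding around the point $(u,m)=(3d,d)$, we obtain the identity
\begin{align*}
    u^2+um+m^2=13d^2+7d\,(u-3d)+5d\,(m-d)+\frac34(m-d)^2+\Big(u-3d+\frac{m-d}{2}\Big)^2 .
\end{align*}
Discard the last square, sum over $(a,b)$, and apply~\eqref{equ:sums} and Propositions~\ref{PROP:count} and~\ref{PROP:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Main}~\ref{THM:Main-a}]
Since $D\ge0$, Lemma~\ref{LEMMA:slack} gives the upper bound.

For the lower bound, note that in a $\Trec$-construction, all edges through a given pair are added at the step that separates this pair. A tight walk therefore uses edges of one step only, and it visits the three parts of that step in cyclic order. So a tight walk $v_1\dots v_\ell v_1$ would force $3\mid\ell$, and the construction is $C_\ell^{3-}$-free. A step with parts of sizes $n_1,n_2,n_3$ contributes $n_1n_2n_3(n_1+n_2+n_3)$ to the $\ell_2$-norm. Splitting as evenly as possible at every step, we get the norm $(27^{-1}+27^{-2}+\cdots+o(1))n^4=(1/26+o(1))n^4$.
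\end{proof}

\section{Proof of Theorem~\ref{THM:Main}~\ref{THM:Main-b}}\label{SEC:Stability}

Call a sequence of $C_\ell^{3-}$-free $3$-graphs $\cH$ \textbf{extremal} if $n\coloneqq v(\cH)\to\infty$ and $\norm{\cH}_2=(1/26+o(1))n^4$. We omit the index of the sequence. Given disjoint vertex sets $V_1,V_2,V_3$, an edge is \textbf{bad} if it meets exactly two of them. We first find three large sets of almost equal size with few bad edges.

\begin{lemma}\label{LEMMA:three-sets}
Along a subsequence of any extremal sequence, there are a constant $x\in[3/11,1/3]$ and disjoint sets $V_1,V_2,V_3\subseteq V(\cH)$, each of size $(x+o(1))n$, with $o(n^3)$ bad edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{LEMMA:slack}, both $D$ and $\sum_{a,b}(m-d)^2$ are $o(n^4)$. We show that the three neighborhoods of a typical edge have almost equal sizes and create few bad edges.

For the sizes, note that $|d(ab)-d(bc)|\le|d(ab)-m(a,b)|+|M(a,b)\triangle N(bc)|$. By~\eqref{equ:sums} and the Cauchy--Schwarz inequality,
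\begin{align}\label{equ:balanced}
    \sum_{abc}|d(ab)-d(bc)|\le n\sum_{a,b}|m-d|+D=o(n^4).
\end{align}

For the bad edges, put $\rho(e,f)\coloneqq|N(e)\triangle N(f)|\le n$ for pairs $e$ and $f$. Comparing each of $N(bc)$ and $N(bc')$ with $M(a,b)$ gives
\begin{align*}
    P\coloneqq\sum_{a,b}\ \sum_{c,c'\in N(ab)}\rho(bc,bc')\le2nD=o(n^5).
\end{align*}
For an ordered edge $(a,b,c)$, define
\begin{align*}
    \beta(a,b,c)\coloneqq\sum_{a'\in N(bc)}\ \sum_{b'\in N(ca)}\rho(ab,a'b').
\end{align*}
Fix $a'\in N(bc)$. Changing the range of $b'$ from $N(ca)$ to $N(ca')$ costs at most $n\,\rho(ca,ca')$. The triangle inequality through the pair $a'b$ then gives
\begin{align*}
    \sum_{b'\in N(ca)}\rho(ab,a'b')
    \le n\,\rho(ca,ca')+n\,\rho(ba,ba')+\sum_{b'\in N(ca')}\rho(a'b,a'b').
\end{align*}
Sum this over all ordered edges $(a,b,c)$ and all $a'\in N(bc)$. Each of the first two terms contributes $nP$, because $a,a'\in N(bc)$. The third contributes at most $nP$, because $b,b'\in N(ca')$ and there are at most $n$ choices of $a$. Hence
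\begin{align}\label{equ:beta}
    \sum_{abc}\beta(a,b,c)\le3nP=o(n^6).
\end{align}

We now choose the edge. Since $\sum_{a,b}d^2=(1/13+o(1))n^4$ and $(3/11)^2<1/13$, there are $\Omega(n^2)$ pairs of codegree at least $3n/11$. They lie in $\Omega(n^3)$ edges, of which only $o(n^3)$ are ambiguous. Averaging~\eqref{equ:balanced} and~\eqref{equ:beta} over the remaining ones, we find an edge $abc$ with no apex such that
\begin{enumerate}[label=(\alph*)]
    \item\label{it:sizes} the sets $N_1\coloneqq N(bc)$, $N_2\coloneqq N(ca)$ and $N_3\coloneqq N(ab)$ differ in size by $o(n)$, and the largest has size at least $3n/11$;
    \item\label{it:beta} $\beta=o(n^3)$ for all six orderings of $abc$.
\end{enumerate}
Let $V_i$ consist of the vertices of $N_i$ that lie in neither of the other two sets. As $abc$ has no apex, $|N_i\setminus V_i|\le2\eta n$. By~\ref{it:sizes}, the three ratios $|V_i|/n$ converge along a subsequence to a common limit $x\in[3/11,1/3]$.

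A bad edge containing $a'\in V_1$ and $b'\in V_2$ has its third vertex in $N(a'b')\setminus N_3$ or in $N_3\setminus V_3$. So there are at most $\beta(a,b,c)+2\eta n^3$ such edges, which is $o(n^3)$ by~\ref{it:beta}. The other two pairs of sets are symmetric.
\end{proof}

Next we show that the three sets cover almost all vertices.

\begin{lemma}\label{LEMMA:partition}
Along a subsequence of any extremal sequence, $V(\cH)$ has a partition into sets $V_1,V_2,V_3$ of size $(1/3+o(1))n$ such that there are $o(n^3)$ bad edges and each $\cH[V_i]$ forms an extremal sequence.
\end{lemma}

\begin{proof}
Take $x$ and $V_1,V_2,V_3$ from Lemma~\ref{LEMMA:three-sets}. Let $R$ be the set of the other vertices, and let $W_i\coloneqq V_i\cup R$. Then $|R|=(1-3x+o(1))n$ and $|W_i|=(1-2x+o(1))n$.

Delete the bad edges. Each deletion lowers the $\ell_2$-norm by at most $6n$, so the total loss is $o(n^4)$. Afterwards, a pair joining two of the sets $V_i$ has all its neighbors in the third. A pair in $W_i$ that meets $V_i$ has all its neighbors in $W_i$. The remaining pairs lie in $R$ and have codegree at most $n$. Therefore
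\begin{align}\label{equ:split}
    \norm{\cH}_2\le3x^4n^4+\sum_{i\in[3]}\norm{\cH[W_i]}_2+\frac{(1-3x)^2}{2}\,n^4+o(n^4).
\end{align}
Apply Theorem~\ref{THM:Main}~\ref{THM:Main-a} to each $\cH[W_i]$, multiply by $26/n^4$, and take the limit. This gives
\begin{align*}
    1\le f(x)\coloneqq78x^4+3(1-2x)^4+13(1-3x)^2 .
\end{align*}
The function $f$ is convex, with $f(3/11)=14485/14641<1$ and $f(1/3)=1$. So $f<1$ on $[3/11,1/3)$, and hence $x=1/3$.

Because $f(1/3)=1$, none of the three bounds $\norm{\cH[W_i]}_2\le(1/26+o(1))|W_i|^4$ can have slack of order $n^4$ in~\eqref{equ:split}. Thus each $\cH[W_i]$ forms an extremal sequence. Finally, $|R|=o(n)$, so only $o(n^3)$ edges meet $R$. Adding $R$ to $V_1$ gives the required partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Main}~\ref{THM:Main-b}]
Let $\tau(\cH)$ be the least number of edges whose deletion leaves a subgraph of a $\Trec$-construction on $V(\cH)$. Let $\gamma\in[0,1/6]$ be the supremum of $\limsup\tau(\cH)/n^3$ over all extremal sequences.

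Take any extremal sequence, pass to a subsequence along which $\tau(\cH)/n^3$ tends to its upper limit, and apply Lemma~\ref{LEMMA:partition}. Every edge that is not bad either meets all three parts or lies inside one of them. Since each $\cH[V_i]$ forms an extremal sequence,
\begin{align*}
    \tau(\cH)\le\sum_{i\in[3]}\tau(\cH[V_i])+o(n^3)\le3\gamma\left(\frac n3\right)^3+o(n^3).
\end{align*}
It follows that $\gamma\le\gamma/9$, and so $\gamma=0$.

If the statement failed for some $\varepsilon>0$, then counterexamples with $\delta=1/k$ and $n\ge k$, for $k=1,2,\dots$, would form an extremal sequence, by part~\ref{THM:Main-a}. This sequence would satisfy $\tau(\cH)>\varepsilon n^3$, contradicting $\gamma=0$.
\end{proof}

\section{Concluding remarks}\label{SEC:Remark}

When $K_4^{3-}$ and $C_5^{3-}$ are both forbidden, the count has no error terms, and it also handles two further norms.

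\begin{theorem}\label{THM:Exact}
Let $p\in\{1,2,3\}$. Every $n$-vertex $3$-graph $\cH$ containing neither $K_4^{3-}$ nor $C_5^{3-}$ satisfies
\begin{align*}
    \norm{\cH}_p\le\frac{n^{p+2}-n}{3^{p+1}-1}.
\end{align*}
\end{theorem}

\begin{proof}
Use the definitions of Section~\ref{SEC:Count} with $\eta=0$. No triple is ambiguous, since the walk $c\,x\,a\,b\,y\,c$ in the proof of Lemma~\ref{LEMMA:ambiguous} spans a $C_5^{3-}$ if $x\ne y$ and a $K_4^{3-}$ if $x=y$. Hence $u=d+m(a,b)+m(b,a)$. Moreover, $N(bc)\subseteq M(a,b)$ for every ordered edge $(a,b,c)$.

Fix $a$. For $j\in[p+1]$, let $A_j$ be the set of $(x_1,\dots,x_{p+1})\in V^{p+1}$ with $x_i\prec x_j$ for all $i<j$ and $x_i\preceq x_j$ for all $i>j$. These sets are disjoint by~\eqref{equ:conflict}, and none of them contains $(a,\dots,a)$. So
\begin{align}\label{equ:exact}
    \sum_{a,b}\sum_{i=0}^{p}m^iu^{p-i}\le n^{p+2}-n .
\end{align}
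For $p=2$, the computation in Lemma~\ref{LEMMA:slack} now gives the claim.

For $p\in\{1,3\}$, share the term of $(a,b)$ in~\eqref{equ:exact} equally among the ordered edges $(a,b,c)$. Consider an edge whose pairs have codegrees $x,y,z$, and let $s\coloneqq x+y+z$. Its six orderings receive in total at least
\begin{align*}
    G_p\coloneqq\sum_{\mathrm{sym}}\frac{s^p+s^{p-1}x+\cdots+x^p}{z},
\end{align*}
where the sum is over the six permutations of $x,y,z$. As $\norm{\cH}_p$ is the sum of $x^{p-1}+y^{p-1}+z^{p-1}$ over the edges, it suffices to show that $G_1\ge24$ and $G_3\ge80(x^2+y^2+z^2)$. The first bound follows from the AM--GM inequality. The second follows from the identity
\begin{align*}
    G_3-80(x^2+y^2+z^2)=5\sum_{\mathrm{cyc}}\frac{(x-y)^2\left((s-3z)^2+2z^2\right)}{xy},
\end{align*}
in which the sum is over the three cyclic shifts of $(x,y,z)$.
\end{proof}

When $n$ is a power of $3$, the balanced $\Trec$-construction attains all three bounds, by induction on $n$.

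By Lemma~\ref{LEMMA:few}, for fixed $k$, all but a $o(1)$ proportion of the $k$-sets in a $C_\ell^{3-}$-free $3$-graph span neither $K_4^{3-}$ nor $C_5^{3-}$. Averaging Theorem~\ref{THM:Exact} over the $k$-sets and then letting $k\to\infty$, we obtain
\begin{align*}
    \pi(C_\ell^{3-})=\frac14
    \qquad\text{and}\qquad
    \pi_{\ell_3}(C_\ell^{3-})=\frac1{80}.
\end{align*}
The first equality is the density theorem of~\cite{LMP24,BLLP24}, now proved without a computer. The second answers the case $p=3$ of~\cite[Problem~6.1]{BDHLZ25}. The value $1/(3^{p+1}-1)$ cannot persist for all $p$: a complete $3$-partite $3$-graph with two parts of size about $n/(p+2)$ shows that $\pi_{\ell_p}(C_\ell^{3-})\ge e^{-2}(p+2)^{-2}$.

\end{document}
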